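# A short proof of the commutant theorem for matrix-valued transfer operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dutkay and Røysland attach a covariant representation to a matrix filter and a positive fixed point $h$ of its transfer operator. They show that the self-adjoint operators in the commutant correspond to the fixed points dominated by $h$. We give a one-page proof that includes the construction of the representation and uses a single integral identity. We also give short proofs of their product formula, extended to singular $h$, and of their realization theorem for low-pass filters.

## 1. Previous work and what is new

The main theorem of [DR] is its Theorem 4.1, with Corollary 4.2. It describes the commutant of the representation constructed in its Theorem 3.2. (Numbers refer to the arXiv version.) The scalar case goes back to Jorgensen [J], Dutkay [Du] and Dutkay–Jorgensen [DJ]. I know two routes to the matrix theorem.

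**The proof in [DR].** One defines an inner product on each level of a filtration and checks that the levels are compatible. A second computation shows that the dilation $U$ is isometric, and an approximation argument shows that it is onto. The computations are then repeated for an indefinite form, whose representing operator is shown to lie in the commutant. A further computation gives the converse. I know of no later proof of the matrix theorem in print.

**Dilation theory.** Larsen and Raeburn [LR], and Baggett et al. [B1, B2], simplified the construction of wavelet representations by using direct limits. One could combine this with a lifting theorem for fixed points, due to Douglas [Do] for isometries and to Arveson and Izumi [I, Appendix] for completely positive maps. This requires passing to a weighted space, building the dilation, identifying it with the space of [DR], proving the lifting theorem, and checking that the lift commutes with $C(X)$.

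**The proof given here.** We make $U$ invertible before choosing any inner product, on a space $D$ of sections that does not depend on $h$. The inner product is the eventual value of $\langle U^kF,hU^kG\rangle$. This has three effects.

- $U$ is unitary by definition.
- The representations for different $h$ are completions of the same space, with the same operators. So the identity map is an intertwiner $C$, and $C^*C$ supplies the required element of the commutant. No indefinite form or lifting theorem is needed.
- A single equation gives harmonicity, uniqueness and the formula at every level.

The proof uses only elementary Hilbert space and measure theory. It does not need the standing assumptions of [DR] that $h$ is continuous and that $\sup_k\|R^k\|<\infty$.

The ingredients are classical. The space $D$ is a concrete, uncompleted version of the direct limit of [LR]. Forming $C^*C$ is the Radon–Nikodym device of [A, §1.4]; see also [Do]. What is new is their combination on one fixed space, which removes the steps listed above.

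Section 3 contains the entire proof of the main theorem. Sections 4 and 5 treat Theorems 4.3 and 6.3 of [DR]. Section 6 explains two points where the notation of [DR] needs care.

## 2. Statement

Let $X$ be a compact Hausdorff space and $r:X\to X$ a continuous finite-to-one surjection. Let $\mu$ be a finite regular measure such that
$$\int f\,d\mu=\int\frac1{\#r^{-1}(x)}\sum_{ry=x}f(y)\,d\mu(x)\tag{1}$$
for $f\in C(X)$. We use Baire representatives of measurable functions. By the monotone class theorem, (1) extends to all integrable $f$. In particular $\mu$ is $r$-invariant.

Let $\xi$ be a Hermitian vector bundle of rank $d$ over $X$, and let $K$ be its Hilbert space of $L^2$-sections. Inner products are linear in the second variable. Let $M$ be the commutant of $C(X)$ on $K$, that is, the algebra of bounded measurable bundle maps.

The *filter* is a bounded measurable family of maps $m(x):\xi_{rx}\to\xi_x$, invertible almost everywhere. This is the injectivity assumption of [DR]. We change $m$ on a null set to make it invertible everywhere. The *transfer operator* on $M$ is
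$$(Rb)(x)=\frac1{\#r^{-1}(x)}\sum_{ry=x}m(y)^*b(y)m(y).$$
Its fixed points are called *harmonic*. They form a $*$-closed subspace $\mathfrak H$ of $M$.

The *solenoid* is $X_\infty=\{(x_0,x_1,\dots):rx_{k+1}=x_k\}$. It has coordinate maps $\theta_k$ and carries the homeomorphism $\hat r(x_0,x_1,\dots)=(rx_0,x_0,x_1,\dots)$. For sections $F$ of $\theta_0^*\xi$ and $f\in C(X)$, put
$$(UF)(x)=m(x_0)F(\hat rx),\qquad(\pi(f)F)(x)=f(x_0)F(x).\tag{2}$$

Let $S_k$ consist of the sections $s\circ\theta_k$, where $s$ is a continuous section of $(r^k)^*\xi$. Write $m^{(k)}(x)=m(x)m(rx)\cdots m(r^{k-1}x)$.

**Theorem 1** ([DR, 3.2, 4.1, 4.2]). *Let $0\le h\in\mathfrak H$.*

**(a)** *The formula*
$$\langle s\circ\theta_k,\,t\circ\theta_k\rangle_h=\int\langle m^{(k)}s,\,h\,m^{(k)}t\rangle\,d\mu\tag{3}$$
*defines a semi-inner product on $\bigcup_kS_k$. On its Hausdorff completion $H_h$, the formulas (2) define a unitary $U$ and a representation $\pi$ with $U\pi(f)U^*=\pi(f\circ r)$. The projections $P_k$ onto $\overline{S_k}$ increase strongly to $1$, they satisfy $UP_{k+1}U^*=P_k$, and $P_0$ commutes with $\pi$. The map $s\mapsto s\circ\theta_0$ defines a bounded operator $j:K\to H_h$ with $j^*j=h$.*

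**(b)** *Let $\mathcal C$ be the commutant of $U$, $U^*$ and $\pi(C(X))$. Then $A\mapsto h_A:=j^*Aj$ is a linear $*$-preserving injection $\mathcal C\to\mathfrak H$, and*
$$\langle s\circ\theta_k,\,A(t\circ\theta_k)\rangle_h=\int\langle m^{(k)}s,\,h_A\,m^{(k)}t\rangle\,d\mu.\tag{4}$$
*It maps the self-adjoint part of $\mathcal C$ onto*
$$\{g=g^*\in\mathfrak H:\ -ch\le g\le ch\text{ for some }c\ge0\}.$$
*If $h\ge\varepsilon1$ for some $\varepsilon>0$, it maps $\mathcal C$ onto $\mathfrak H$.*

In [DR], $h_A$ is written $TP_0AP_0T^*$, where $T(s\circ\theta_0)=hs$. This is the same map, because $j^*j=h$ gives $TP_0=j^*$.

## 3. Proof of Theorem 1

On the vector space of all sections of $\theta_0^*\xi$, the map $U$ is a bijection, since $\hat r$ and every $m(x)$ are invertible. Also $U\pi(f)=\pi(f\circ r)U$.

Identify each square-integrable section $s$ of $\xi$ with $s\circ\theta_0$, and call the space of these sections $L$. Thus $K$ is $L$ modulo null sections. For $s\in L$ we have $Us=m\cdot(s\circ r)\in L$, and (1) gives
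$$\langle Us,\,b\,Ut\rangle_K=\langle s,\,(Rb)t\rangle_K\qquad(s,t\in L,\ b\in M).\tag{5}$$
The increasing union
$$D=\bigcup_{k\ge0}U^{-k}L$$
is invariant under $U$, $U^{-1}$ and $\pi(C(X))$.

**The representation.** For any $0\le g\in\mathfrak H$ and $F,G\in D$, put
$$\langle F,G\rangle_g=\langle U^kF,\,g\,U^kG\rangle_K\qquad\text{whenever }U^kF,\,U^kG\in L.\tag{6}$$
By (5), this does not depend on $k$. Let $H_g$ be the Hausdorff completion of $D$.

Replacing $k$ by $k+1$ shows that the bijection $U$ of $D$ preserves (6), so it extends to a unitary. We have $U^k\pi(f)F=(f\circ r^k)\,U^kF$, and scalar functions commute with $g^{1/2}$. Hence $\|\pi(f)\|\le\|f\|_\infty$ and $\pi(f)^*=\pi(\bar f)$. By (6) with $k=0$, the inclusion $L\subset D$ induces a bounded map $j_g:K\to H_g$ with $j_g^*j_g=g$.

Take $g=h$ and $j=j_h$. Since $U^k(s\circ\theta_k)=m^{(k)}s$, we have $S_k\subset U^{-k}L$, and (6) restricts to (3). Multiplication by $m^{(k)}$ is bounded on $L^2$-sections and has injective adjoint, so $U^kS_k$ is dense in $K$. Therefore $\overline{S_k}=\overline{U^{-k}L}$ in $H_h$. These spaces increase, have dense union, are shifted by $U$, and are invariant under the $*$-algebra $\pi(C(X))$. This proves (a).

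**From the commutant to harmonic maps.** Let $A\in\mathcal C$. Then $h_A\in M$, because $j$ intertwines the two actions of $C(X)$. For $F,G\in U^{-k}L$,
$$\langle F,AG\rangle_h=\langle U^kF,\,AU^kG\rangle_h=\langle U^kF,\,h_A\,U^kG\rangle_K.\tag{7}$$
This contains (4), and it shows that $h_A$ determines $A$. For $F,G\in L$ we may take both $k=0$ and $k=1$, so (5) gives $Rh_A=h_A$. If $A=A^*$, then $\pm h_A\le\|A\|\,j^*j=\|A\|\,h$.

**From harmonic maps to the commutant.** Let $g\in\mathfrak H$ with $-ch\le g\le ch$, and put $g'=g+ch$. Then $g'$ is harmonic and $0\le g'\le2ch$. By (6), the identity map of $D$ induces a bounded operator
$$C:H_h\to H_{g'}.$$
It intertwines $U$, $U^*=U^{-1}$ and each $\pi(f)$, since these are the same maps of $D$ on both sides. This family is closed under adjoints, so $C^*C\in\mathcal C$. As $Cj=j_{g'}$, the self-adjoint operator $A=C^*C-c1$ satisfies
$$h_A=j_{g'}^*j_{g'}-ch=g.$$

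Finally, if $h\ge\varepsilon1$, this applies to the real and imaginary parts of every element of $\mathfrak H$. ∎

## 4. The product formula

Let $V$ be the bounded operator $s\mapsto m\cdot(s\circ r)$ on $K$. Then $jV=Uj$, and (5) says that $Rb=V^*bV$. Let $h^+(x)$ be the inverse of $h(x)$ on its range, extended by zero on its kernel.

**Theorem 2.** *For $A,B\in\mathcal C$, the pointwise product $h_Ah^+h_B$ belongs to $M$, and*
$$R^k(h_Ah^+h_B)\longrightarrow h_{AB}$$
*strongly and almost everywhere. In particular, if $h\ge\varepsilon1$, then $A\mapsto h_A$ is a $*$-isomorphism onto $\mathfrak H$ with the product $g_1*g_2=\lim_kR^k(g_1h^{-1}g_2)$.*

The last sentence is [DR, Theorem 4.3], proved there with the Kadison–Schwarz inequality and a subsequence argument. The strong limit below follows the idea of [I, Corollary 5.2].

*Proof.* Put $\phi_n(t)=1/t$ for $t\ge1/n$ and $\phi_n(t)=0$ otherwise. Then $\phi_n(h)\to h^+$ pointwise, and
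$$j\phi_n(h)j^*=1_{[1/n,\infty)}(jj^*)\longrightarrow P_0$$
strongly. Comparing the pointwise and strong limits of $h_A\phi_n(h)h_B$ gives $h_Ah^+h_B=j^*AP_0Bj\in M$. Hence
$$R^k(h_Ah^+h_B)=j^*U^{-k}AP_0BU^kj=j^*AP_kBj\longrightarrow h_{AB}$$
strongly. If $A=B^*$, this is a bounded increasing sequence of matrix functions, so it also converges almost everywhere, to the same limit. Polarization gives the general case. ∎

## 5. Low-pass filters

We use the following part of the setting of [DR, §6].

- $Y$ is a metric space, $p:Y\to X$ is a covering map, and $r$ is $q$-to-one.
- $\rho$ is a homeomorphism of $Y$ with $p\rho=rp$ and a fixed point $o$. Its inverse is a contraction with constant $\lambda<1$.
- $p^*\xi$ is identified isometrically with $Y\times\mathbb C^d$. The matrix $a(y)=q^{-1/2}m(py)$, which maps the fibre at $\rho y$ to the fibre at $y$, is locally Lipschitz in $y$.
- $R1=1$.

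The main example is $Y=\mathbb R^n$, $X=\mathbb T^n$, with $\rho$ an expansive integer matrix.

Define $\nu$ by $\int_Yf\,d\nu=\int_X\sum_{py=x}f(y)\,d\mu(x)$. Let $e_1,\dots,e_l$ be an orthonormal basis of $\ker(a(o)-1)$. Define $E:\mathbb C^d\to\mathbb C^l$ by $Ev=(\langle e_i,v\rangle)_i$, so that $EE^*=1$. On $\tilde H=L^2(Y,\nu;\mathbb C^l)$ put
$$\tilde U\psi=q^{1/2}\,\psi\circ\rho,\qquad\tilde\pi(f)\psi=(f\circ p)\,\psi.$$
By (1), $\tilde U$ is unitary.

**Theorem 3** ([DR, 6.3]). *The products $\Phi_k(y)=E\,a(\rho^{-k}y)\cdots a(\rho^{-1}y)$ converge to a continuous function $\Phi$. The map $Ws=\Phi\cdot(s\circ p)$ is a contraction $K\to\tilde H$, and $h=W^*W$ is harmonic. There is a unitary $J:H_h\to\tilde H$ with*
$$Jj=W,\qquad JU=\tilde UJ,\qquad J\pi(f)=\tilde\pi(f)J.$$

The proof in [DR] imports the scaling functions from [DR2], and obtains surjectivity from the Stone–Weierstrass theorem and a maximal abelian subalgebra. We need none of these. The estimates below adapt the classical scalar ones; compare [Da, §§5.3, 6.2] and [B2, §4].

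*Proof.* **The infinite product.** Since $R1=1$, every $a(y)$ is a contraction. A contraction and its adjoint have the same fixed vectors, so $Ea(o)=E$. Thus
$$\|\Phi_{k+1}(y)-\Phi_k(y)\|\le\|a(\rho^{-k-1}y)-a(o)\|=O(\lambda^k),$$
uniformly on bounded sets. So $\Phi$ exists and is continuous, $\Phi(o)=E$, and $\Phi(\rho y)=\Phi(y)a(y)$.

**The isometry.** Take finitely many distinct points $y_i\in p^{-1}(x)$. Since $p$ is injective near $o$, the points $p\rho^{-k}y_i\in r^{-k}(x)$ are distinct for large $k$. For $v\in\xi_x$, the identity $R^k1=1$ then gives
$$\sum_i|\Phi_k(y_i)v|^2\le q^{-k}\sum_{r^kz=x}|m^{(k)}(z)v|^2=|v|^2.$$
Hence $\sum_{py=x}|\Phi(y)v|^2\le|v|^2$, and so $\|W\|\le1$.

The map $W$ intertwines the actions of $C(X)$, and $\Phi(\rho y)=\Phi(y)a(y)$ gives $WV=\tilde UW$. Therefore $h\in M$ and $Rh=V^*W^*WV=h$. For $F\in D$, put $JF=\tilde U^{-k}WU^kF$, which is independent of $k$ for large $k$. By (6), $J$ extends to an isometry. The three stated identities follow directly from its definition.

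**Surjectivity.** Given $\varepsilon>0$, choose a ball $N$ about $o$ on which $p$ is injective and $\|1-\Phi E^*\|\le\varepsilon$. Suppose that $\psi\in\tilde H$ vanishes off $N$. Put $s(py)=E^*\psi(y)$ for $y\in N$, and $s=0$ off $pN$. Then
$$\|Ws\|\le\|s\|=\|\psi\|,\qquad\operatorname{Re}\langle\psi,Ws\rangle\ge(1-\varepsilon)\|\psi\|^2.$$
It follows that
$$\operatorname{dist}(\psi,\operatorname{ran}J)^2\le\|\psi-Ws\|^2\le2\varepsilon\|\psi\|^2.$$
The same distance bound holds for every $\psi$ of bounded support, because $\tilde U^k\psi$ vanishes off $N$ for large $k$ and $\tilde U(\operatorname{ran}J)=\operatorname{ran}J$. As $\varepsilon$ is arbitrary, the closed space $\operatorname{ran}J$ contains all such $\psi$, and these are dense. ∎

In [DR] the theorem is stated with $h=\sum_i\mathcal W_i^*\mathcal W_i$, where $\mathcal W_is(y)$ is the limit of the cascade iterates
$$f(\rho^{-k}y)\,\big\langle s_i(p\rho^{-k}y),\ a(\rho^{-k}y)\cdots a(\rho^{-1}y)\,s(py)\big\rangle.$$
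Here $f$ and $s_i$ are continuous, $s_i(po)=e_i$, and $f(o)=1$ after normalizing a constant phase. The matrix products are contractions, so these iterates converge to the $i$-th component of $Ws(y)$. Thus our $W$ and $h$ are those of [DR].

## 6. Two points of notation in [DR]

**Domination.** Theorem 4.1 of [DR] writes the domination condition as $|g|\le ch$. Its proof uses, and establishes, $-ch\le g\le ch$, as in Theorem 1. This reading is necessary: with $|g|=(g^2)^{1/2}$, part (ii) of that theorem would be false.

To see this, take $X=\mathbb T$ with Haar measure, $r(z)=z^2$, and
$$m=2^{-1/2}\operatorname{diag}(1+z,\,1+z^3),\qquad u=1+z+z^2,\qquad w=\operatorname{diag}(1,u).$$
Then $R1=1$ and $wm=2^{-1/2}(1+z)\,(w\circ r)$. So $w^*Bw$ is harmonic for every constant matrix $B$. In particular,
$$h=\begin{pmatrix}1&0\\0&|u|^2\end{pmatrix},\qquad g=\begin{pmatrix}0&u\\\bar u&0\end{pmatrix}$$
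are harmonic, and $-h\le g\le h$. Hence $g=h_A$ for a self-adjoint $A\in\mathcal C$. But $(g^2)^{1/2}=|u|\,1$, and for every $c$ the inequality $|u|\le c|u|^2$ fails near the zeros of $u$.

**Weights.** In [DR], the integrals (3) and (4) are written with an inner average over $r^{-k}(x)$. If $r$ is $q$-to-one, (1) shows that their expressions equal ours. For general $r$, the average must be the one obtained by iterating (1), as their compatibility computation requires, and this again gives (3) and (4).

The uniform average would not be consistent between levels. For example, take the one-sided shift on binary sequences avoiding $11$, with $m=h=1$. The indicator of "$x_1$ begins with $1$" would have squared norm $\mu([0])/2$ at level one and $\mu([0])/3$ at level two.
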